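\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\bi}{\mathbf i}
\newcommand{\bq}{\mathbf q}
\newcommand{\lft}{\mathsf L}
\newcommand{\rgt}{\mathsf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Local dimension spectra on self-affine carpets]
{Local dimension spectra for self-affine measures on Gatzouras--Lalley carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the Hausdorff dimension of every level set of the local dimension
for self-affine measures on Gatzouras--Lalley carpets, allowing the
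rectangles to touch. Under strong separation we also find the packing
dimension of these sets, which was unknown already for Bedford--McMullen
carpets.
\end{abstract}

\maketitle

\section{Introduction.}

For a Borel probability measure $\mu$ in the plane, consider the level sets
$$
E_\alpha=\Bigl\{z\in\operatorname{supp}\mu:\
\lim_{r\to0}\frac{\log\mu(B(z,r))}{\log r}=\alpha\Bigr\}.
$$
The functions $\alpha\mapsto\dim_H E_\alpha$ and $\alpha\mapsto\dim_P E_\alpha$
are the Hausdorff and packing spectra of $\mu$. The classical example is a
self-similar measure with separated pieces. Its two spectra coincide and are
given by a Legendre transform, see \cite{CM,AP}.

Much less is known for self-affine measures. We consider the class introduced
by Lalley and Gatzouras \cite{LG}. Let $\cI$ be a finite set of {\em letters},
and let $\cD=\{(i,j):\ i\in\cI,\ 1\le j\le m_i\}$, with $m_i\ge1$, be the set of
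{\em digits}. Suppose that the maps
$$
S_{ij}(x,y)=(a_ix+c_i,\ b_{ij}y+d_{ij}),\qquad 0<b_{ij}<a_i<1,
$$
send $[0,1]^2$ into itself, that the intervals $[c_i,c_i+a_i]$ have disjoint
interiors, and that the same is true of the rectangles $S_{ij}([0,1]^2)$.
The attractor $K$ is a {\em Gatzouras--Lalley carpet}. We fix a strictly positive
probability vector $p$ on $\cD$ and let $\mu$ be the probability measure satisfying
$\mu=\sum p(i,j)\,\mu\circ S_{ij}^{-1}$. We say that {\em strong separation}
holds if the sets $S_{ij}(K)$ are disjoint.

When the rectangles are taken from a uniform grid, $K$ is a Bedford--McMullen
carpet. In this case King \cite{King} found the Hausdorff spectrum under a
separation condition. Olsen \cite{Olsen} extended his result to sponges,
Barral and Mensi \cite{BM} treated Gibbs measures, and Jordan and Rams
\cite{JR1} removed the separation condition. For Gatzouras--Lalley carpets, the
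$L^q$-spectrum \cite{FW,Kol} and the spectrum of Birkhoff averages \cite{R1}
have been computed, but to our knowledge the Hausdorff spectrum of $\mu$ has not.
The packing spectrum has been found only for special classes of measures, even on
Bedford--McMullen carpets, by Reeve \cite{R2} and by Jordan and Rams \cite{JR2}.
See \cite{Fraser} for a survey.

The difficulty is that the mass of a ball depends on digit frequencies up to two
different times. Peres and Solomyak \cite{PS} met the same feature in the
multifractal analysis of $\frac1n\sum_{k\le n} x_kx_{2k}$. They averaged over the
times $2^\ell$, so that the discrepancy between consecutive times telescopes.
For a Gatzouras--Lalley carpet the ratio of the two times varies with the point and
with the scale. We show that telescoping still works when the weights in the
average are adapted to the point, and we use this to solve the first problem.
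The same sequence of times leads to the solution of the second.

For $v\in\R_+^{\cD}$ let $\bar v(i)=\sum_jv(i,j)$, and write $|\cdot|$ for the sum of
the coordinates of a nonnegative vector. For $u\in\R_+^{\cI}$ and $v\in\R_+^{\cD}$ put
\begin{align*}
\chi_1(u)&=-\sum u(i)\log a_i, & \chi_2(v)&=-\sum v(i,j)\log b_{ij},\\
A_1(u)&=-\sum u(i)\log\bar p(i), & A_2(v)&=-\sum v(i,j)\log\frac{p(i,j)}{\bar p(i)},\\
H_1(u)&=-\sum u(i)\log\frac{u(i)}{|u|}, & H_2(v)&=-\sum v(i,j)\log\frac{v(i,j)}{\bar v(i)}.
\end{align*}
A function with index $1$ is applied to $v\in\R_+^\cD$ by applying it to $\bar v$.
On the simplex $\Delta$ of probability vectors on $\cD$ define
\begin{equation}\label{eq-def}
\varphi_k=\frac{A_k}{\chi_k},\quad \delta_k=\frac{H_k}{\chi_k}\quad(k=1,2),\qquad
\varphi=\varphi_1+\varphi_2,\quad \delta=\delta_1+\delta_2.
\end{equation}

\begin{theorem}\label{th-H}
The set $E_\alpha$ is nonempty if and only if $\alpha\in\varphi(\Delta)$, and then
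$$
\dim_HE_\alpha=f(\alpha):=\max\{\delta(q):\ q\in\Delta,\ \varphi(q)=\alpha\}.
$$
Moreover, $E_\alpha$ carries a self-affine measure of dimension $f(\alpha)$.
\end{theorem}

For the packing spectrum, one vector $q$ has to be replaced by a sequence
$\bq=(q_l)_{l\ge0}$ in $\Delta$. Let $\theta=\chi_1/\chi_2$; its values lie in an
interval $[\theta_-,\theta_+]\subset(0,1)$. Put
$$
F(\bq)=\frac{\sum_{l\ge0}t_l\bigl(\delta_1(q_l)+\delta_2(q_{l+1})\bigr)}{\sum_{l\ge0}t_l},
\qquad t_0=1,\quad t_l=\theta(q_1)\cdots\theta(q_l).
$$
The {\em defect} of $\bq$ is $\sup_l|\varphi_1(q_l)+\varphi_2(q_{l+1})-\alpha|$.
Let $\cS_\alpha$ be the set of termwise limits of periodic sequences whose defects
tend to zero. In the product topology $\cS_\alpha$ is compact and $F$ is continuous.

\begin{theorem}\label{th-P}
Assume strong separation, and let $\alpha\in\varphi(\Delta)$. Then
\begin{equation}\label{eq-P}
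\dim_PE_\alpha=\max\{F(\bq):\ \bq\in\cS_\alpha\}.
\end{equation}
If $a_i\equiv a$ and $b_{ij}\equiv b$, as for Bedford--McMullen carpets, then
$\theta=\log a/\log b$ and
\begin{equation}\label{eq-PBM}
\dim_PE_\alpha=\max\ (1-\theta)\sum_{l\ge0}\theta^l\bigl(\delta_1(q_l)+\delta_2(q_{l+1})\bigr),
\end{equation}
where the maximum is over two-sided sequences in $\Delta$ satisfying the linear
equations $\varphi_1(q_l)+\varphi_2(q_{l+1})=\alpha$, $l\in\Z$.
\end{theorem}

\noindent{\bf Remarks.}

1. For Bedford--McMullen carpets $\varphi$ is affine and $\delta$ is concave. Thus $f$ is
concave, and Theorem~\ref{th-H} reduces to the Legendre transform formula of
\cite{King,JR1}.

2. In general no such formula holds. In Section 4 we give a carpet with nine
separated rectangles and equal weights for which $f$ {\em jumps at an interior
point of its domain}. A related failure of concavity was found by Barral and Feng
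\cite{BF}, who showed that $\delta$ can have several maximizers.

3. The expression $\delta(q)$ comes from \cite{LG}, where it is proved that
$\dim_HK=\max\delta$. Approximate squares, and the comparison of frequencies at two
times, go back to McMullen \cite{McM}. Long runs of boundary letters are the
obstacle to removing separation in \cite{JR1}, as they are here. Product measures
with scale-dependent weights, which we use for packing dimension, appear in
\cite{R2,JR2,DS}.

\section{Preliminaries and the scheme of the proof.}

Both lower bounds rest on a standard fact.

\begin{lemma}[see Prop.~2.3 in \cite{Falc}]\label{lem-mass}
Let $\nu$ be a Borel probability measure in the plane and $E$ a Borel set with
$\nu(E)=1$. If the lower (respectively, upper) limit of $\log\nu(B(z,r))/\log r$ as
$r\to0$ is at least $s$ for $\nu$-a.e.\ $z$, then $\dim_HE\ge s$ (respectively,
$\dim_PE\ge s$).
\end{lemma}

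Balls are open. Constants in $O(\cdot)$ and $\asymp$ depend only on the maps and on
$p$, and $\kappa$ denotes a sufficiently small positive constant of the same kind.

Let $\Pi:\cD^\N\to K$ be the coding map and $\PP_q=q^\N$, so that $\mu=\Pi\PP_p$.
A word $w$ of digits determines the rectangle $R_w=S_{w_1}\cdots S_{w_k}([0,1]^2)$.
Similarly, a word $e$ of letters determines an interval $I_e\subset[0,1]$.
We write $N(w)$ and $N(e)$ for the vectors which count the occurrences of each symbol.

Let $\omega\in\cD^\N$ have the letter sequence $\bi=(i_n)$, and denote prefixes by
$\omega|n$ and $\bi|n$. Put
$$
X_n=\chi_1(N(\bi|n)),\quad Y_n=\chi_2(N(\omega|n)),\quad r_n=\exp(-X_n),\quad
k(n)=\min\{k:\ Y_k\ge X_n\}.
$$
Then $k(n)\le n$ and $k(n)\asymp n\asymp X_n$. The pair of words
$(\bi|n,\ \omega|k(n))$ is the {\em square} $Q=Q_n(\omega)$, of {\em size} $r(Q)=r_n$.
We also write $Q$ for the set of sequences which begin with $\omega|k(n)$ and whose
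letters begin with $\bi|n$. The set $\Pi(Q)$ lies in the rectangle
$$
R(Q)=R_{\omega|k(n)}\cap(I_{\bi|n}\times[0,1]),
$$
which has width $r_n$ and height between $\kappa r_n$ and $r_n$. We have
\begin{equation}\label{eq-mass}
-\log\PP_p(Q_n(\omega))=A_1(N(\bi|n))+A_2(N(\omega|k(n))).
\end{equation}
The {\em type} of $Q$ is the pair
$(u_Q,v_Q)=X_n^{-1}\bigl(N(\bi|n),N(\omega|k(n))\bigr)$.

The lower bound in Theorem~\ref{th-H}, and its last assertion, follow from
Lemma~\ref{lem-mass} and the next lemma.

\begin{lemma}\label{lem-Bern}
Let $q\in\Delta$. At $\Pi\PP_q$-almost every point, the local dimension of $\mu$ is
$\varphi(q)$ and that of $\Pi\PP_q$ is $\delta(q)$.
\end{lemma}

Say that a square $Q$ is {\em near} $z$ if $\dist(z,R(Q))\le r(Q)$. Let $Z_s$ be the
set of points which are near infinitely many squares with $H_1(u_Q)+H_2(v_Q)\le s$.
The main step of the paper is part (ii) below.

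\begin{lemma}\label{lem-key}
{\bf (i)} For $s\ge0$ we have $\dim_HZ_s\le s$.

{\bf (ii)} If $s\in\R$ and $E_\alpha\not\subset Z_s$, then there is $q\in\Delta$ with
$\varphi(q)=\alpha$ and $\delta(q)\ge s$.
\end{lemma}

Since $Z_{-1}=\emptyset$, part (ii) shows that $E_\alpha$ is empty for
$\alpha\notin\varphi(\Delta)$. For $\alpha\in\varphi(\Delta)$ it shows that
$E_\alpha\subset Z_s$ whenever $s>f(\alpha)$. Together with (i), this completes the
proof of Theorem~\ref{th-H}. Formula (\ref{eq-P}) is the combination of the following
two statements.

\begin{lemma}\label{lem-Plow}
For every $\bq\in\cS_\alpha$ we have $\dim_PE_\alpha\ge F(\bq)$.
\end{lemma}

\begin{lemma}\label{lem-Pup}
Under the assumptions of Theorem~\ref{th-P}, $\dim_PE_\alpha\le\max_{\cS_\alpha}F$.
\end{lemma}

\section{Proofs}

We begin with the weighted form of the telescoping argument. It produces an
eigenvector of a convex relation, as in von Neumann's model of balanced growth.
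Summing near the radius of convergence is a familiar device from Perron--Frobenius
theory.

\begin{lemma}\label{lem-tel}
Let $\cC\subset\R^\cI\times\R^\cD$ be compact and convex. Suppose that
$(u_l,v_l)\in\cC$ and $\bar v_l=\rho_lu_{l+1}$ for all $l\ge0$, where the numbers
$\rho_l$ lie in a compact subset of $(0,\infty)$. Then $u=\lambda\bar v$ for some
$(u,v)\in\cC$ and $\lambda>0$.
\end{lemma}

\begin{proof}
Put $\beta_l(\lambda)=\lambda^l\rho_0\cdots\rho_{l-1}$ and
$\Sigma_l(\lambda)=\sum_{j\ge l}\beta_j(\lambda)$. The power series $\Sigma_0$ has
radius of convergence $\lambda_0\in(0,\infty)$. Given $\eps\in(0,1)$, we claim that
$\beta_l(\lambda)\le\eps\Sigma_l(\lambda)$ for some $l$ and some
$\lambda\in(\lambda_0/2,\lambda_0)$. If not, monotone convergence gives
$\Sigma_l(\lambda_0)\le\beta_l(\lambda_0)/\eps$ for all $l$. Then
$\Sigma_{l+1}(\lambda_0)\le(1-\eps)\Sigma_l(\lambda_0)$, so $\beta_l(\lambda_0)$ decays
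exponentially. This contradicts the definition of $\lambda_0$.

For such $l$ and $\lambda$, the average
$(u,v)=\Sigma_l^{-1}\sum_{j\ge l}\beta_j\,(u_j,v_j)$ belongs to $\cC$. Since
$\lambda\beta_j\bar v_j=\beta_{j+1}u_{j+1}$, we have
$$
u-\lambda\bar v=\frac1{\Sigma_l}\sum_{j\ge l}(\beta_ju_j-\beta_{j+1}u_{j+1})
=\frac{\beta_l}{\Sigma_l}\,u_l.
$$
Let $\eps\to0$ and take a limit point of $(u,v,\lambda)$.
\end{proof}

Call $\omega$ {\em regular} if, for each digit which occurs in $\omega$, its first
occurrence after position $n$ is at position $n+o(n)$.

\begin{lemma}\label{lem-reg}
Let $\omega$ be regular and let $\nu$ be a probability measure on $\cD^\N$. The lower
and upper local dimensions of $\Pi\nu$ at $z=\Pi\omega$ are the lower and upper limits
of $\log\nu(Q_n(\omega))/\log r_n$.
\end{lemma}

\begin{proof}
Write $Q_n=Q_n(\omega)$ and fix a side $J$ of the unit square. If $R_d$ meets $J$ for
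every digit $d$ occurring in $\omega$, then the corresponding side of $R(Q_n)$ is
contained in $J$. Otherwise, regularity shows that the distance from
$\Pi(\omega_{j+1}\omega_{j+2}\ldots)$ to $J$ is at least $\exp(-o(j))$. Take $j=n$ if $J$ is
vertical and $j=k(n)$ if it is horizontal. We find that the distance from $z$ to the
corresponding side of $R(Q_n)$ is at least $r_n^{1+o(1)}$.

Hence there are $\eps_n\to0$ such that $B(z,r_n^{1+\eps_n})\cap[0,1]^2\subset R(Q_n)$.
This set is relatively open in $[0,1]^2$. It therefore misses all other rectangles of
generation $k(n)$ and all other vertical strips of generation $n$. Thus
$$
\Pi^{-1}B(z,r_n^{1+\eps_n})\subset Q_n\subset\Pi^{-1}B(z,2r_n),
$$
and the lemma follows because $r_{n+1}\asymp r_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-Bern}]
Almost every $\omega$ uses only digits from the support of $q$ and satisfies
$N(\omega|n)/n\to q$. Such a sequence is regular, and it has $X_n\sim n\chi_1(q)$ and
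$k(n)\sim X_n/\chi_2(q)$. By (\ref{eq-mass}), $-\log\PP_p(Q_n(\omega))/X_n\to\varphi(q)$.
The same formula with $q$ in place of $p$ gives the limit $\delta(q)$. Now apply
Lemma~\ref{lem-reg}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-key}{\rm(i)}]
Consider squares $Q=(e,w)$ with $t\le-\log r(Q)<t+1$. The pair $(N(e),N(w))$ takes
polynomially many values in $t$. By the entropy bound for multinomial coefficients,
each value allows at most $\exp H_1(N(e))$ words $e$, and for each $e$ at most
$\exp H_2(N(w))$ words $w$. So at most $\exp(st+o(t))$ of these squares satisfy
$H_1(u_Q)+H_2(v_Q)\le s$. The sum of $r(Q)^{s'}$ over all squares satisfying this
inequality is therefore finite for $s'>s$. By the Borel--Cantelli lemma, $Z_s$ has zero
$s'$-dimensional Hausdorff measure.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-key}{\rm(ii)}]
Let $\cC$ be the set of $(u,v)\in\R_+^\cI\times\R_+^\cD$ such that
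$$
\chi_1(u)=\chi_2(v)=1,\qquad A_1(u)+A_2(v)=\alpha,\qquad H_1(u)+H_2(v)\ge s.
$$
It is compact and convex, since $H_1$ and $H_2$ are continuous and concave. It suffices
to find $(u,v)\in\cC$ with $u$ proportional to $\bar v$. Indeed, all six functions are
homogeneous of degree one, so $q=v/|v|$ then has the required properties.

Fix $z=(x,y)\in E_\alpha\setminus Z_s$. A sequence of squares near $z$, with sizes
tending to zero, will be called {\em heavy} if its members satisfy
$\PP_p(Q)\ge c\,\mu(B(z,c\,r(Q)))$ for a fixed $c>0$. Since also
$\PP_p(Q)\le\mu(B(z,3r(Q)))$, we have $\PP_p(Q)=r(Q)^{\alpha+o(1)}$ along such a
sequence. In view of (\ref{eq-mass}) and of $z\notin Z_s$,
\begin{equation}\label{eq-heavy}
\mbox{all limit points of the types of a heavy sequence belong to }\cC.
\end{equation}
Let $\bi$ be the letter sequence of a coding of $z$, and let
$$
\cG=\{n\ge2:\ I_{i_ni_{n+1}}\subset(0,1)\}.
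$$
If $n\ge2$ is not in $\cG$, then $I_{i_n}$ and $I_{i_{n+1}}$ contain the same endpoint of
$[0,1]$, so $i_n=i_{n+1}$.

\smallskip
{\em Case 1: $\cG$ is infinite.} Put $\gamma_n=N(\bi|n)/X_n$. Let $\Gamma_0$ be the set
of limit points of $\gamma_n$ as $n\to\infty$ in $\cG$, and let $\Gamma$ be its convex
hull. If $n<n'$ are consecutive elements of $\cG$, then $i_{n+1}=\dots=i_{n'}$. Hence
$\gamma_k$ lies on the segment $[\gamma_n,\gamma_{n'}]$ for $n\le k\le n'$. It follows that
\begin{equation}\label{eq-hull}
\mbox{all limit points of the full sequence }(\gamma_k)\mbox{ belong to }\Gamma.
\end{equation}

For $n\in\cG$, the ball $B(z,\kappa r_{n-1})$ lies over the interior of $I_{\bi|(n-1)}$.
Its preimage under $\Pi$ is therefore covered by those squares $(\bi|(n-1),w)$ whose
rectangles meet the ball. These rectangles have disjoint interiors and sides
$\asymp r_{n-1}$, so their number is bounded. Choosing a square of largest mass for each
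$n\in\cG$, we obtain a heavy sequence. The chosen word $w$ need not be a prefix of a
coding of $z$. However, its letters form a prefix $\bi|k$, and $k\to\infty$ with $n$.
By (\ref{eq-heavy}) and (\ref{eq-hull}), every $u\in\Gamma_0$ has the following property:
\begin{equation}\label{eq-next}
\mbox{there is $v$ such that }(u,v)\in\cC\ \mbox{ and }\ \bar v/\chi_1(v)\in\Gamma.
\end{equation}
This property passes to convex combinations, because $\cC$ and the cone over $\Gamma$
are convex. Thus it holds for all $u\in\Gamma$.

Start from any $u_0\in\Gamma$ and iterate (\ref{eq-next}). We obtain
$(u_l,v_l)\in\cC$ with $\bar v_l=\rho_lu_{l+1}$, where
$\rho_l=\chi_1(v_l)\in[\theta_-,\theta_+]$. Lemma~\ref{lem-tel} gives the desired pair.

\smallskip
{\em Case 2: $\cG$ is finite.} Then $x$ is an endpoint of $I_{\bi|n_0}$ for some $n_0$,
and hence of every interval of generation $n_0$ containing it. Let $Q$ be a sufficiently
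small square near $z$. Its word of letters has the form $ee'$, where $e$ has length $n_0$
and $x$ is an endpoint of $I_e$, say the left one. Then $\dist(0,I_{e'})$ is at most the
length of $I_{e'}$. If $e'$ begins with $e''i$, where $0\notin I_i$, then this distance is
at least $\kappa$ times the length of $I_{e''}$. Thus only boundedly many letters follow
$e''$. Consequently, all but boundedly many letters of $ee'$ are equal. So for any limit
$(u,v)$ of types of shrinking squares near $z$, the vectors $u$ and $\bar v$ are multiples
of the same coordinate vector.

By (\ref{eq-heavy}), it remains to find one heavy sequence. Given a small $r$, take for
each $\omega'\in\Pi^{-1}B(z,\kappa r)$ the first square $Q_n(\omega')$ of size at most $r$.
These squares are near $z$, and their rectangles have disjoint interiors and sides
$\asymp r$. Their number is bounded, and we choose one of largest mass.
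\end{proof}

We turn to packing dimension.

\begin{proof}[Proof of Lemma~\ref{lem-Plow}]
Let $\bq^h\to\bq$ be periodic sequences with defects tending to zero. Choose periods
$L_h\to\infty$, and concatenate the reversed strings $(q^h_{L_h-1},\dots,q^h_0)$,
$h=1,2,\dots$, into one sequence $\pi_1,\pi_2,\dots$. Then replace $\pi_j$ by
$(1-1/j)\pi_j+p/j$. Since $q^{h+1}_{L_{h+1}}-q^h_0\to0$, the errors at the junctions tend
to zero, and
\begin{equation}\label{eq-g}
g_j:=\varphi_1(\pi_j)+\varphi_2(\pi_{j-1})\to\alpha.
\end{equation}
Divide $\N$ into consecutive blocks of lengths $\ell_1=1$ and
$\ell_{j+1}=\lceil\ell_j\chi_2(\pi_j)/\chi_1(\pi_{j+1})\rceil$. The numbers
$T_j=\ell_j\chi_1(\pi_j)$ satisfy
\begin{equation}\label{eq-T}
T_{j+1}=\ell_j\chi_2(\pi_j)+O(1)=T_j/\theta(\pi_j)+O(1),\qquad T_{j+1}\ge T_j/\theta_+.
\end{equation}
In particular, position $n$ lies in a block of index $O(\log n)$.

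Let $\nu$ be the law of independent digits distributed according to $\pi_j$ in the $j$-th
block. At positions up to $2n$, each digit has probability at least $\kappa/\log n$.
By Borel--Cantelli, almost surely each digit occurs in $(n,n+\sqrt n\,]$ for all large
$n$. So $\nu$-a.e.\ $\omega$ is regular.

The sums $X_n$ and $Y_n$, the two sums in (\ref{eq-mass}), and the two analogous sums
giving $-\log\nu(Q_n(\omega))$ are partial sums of sequences of independent variables
with uniformly bounded means and variances. By the strong law of large numbers we may
replace the terms by their means, with an almost sure error $o(n)$.

Suppose that $[1,n]$ consists of $j-1$ blocks and a fraction $\xi\in(0,1]$ of block $j$.
Then $X_n=\sum_{l<j}T_l+\xi T_j+o(n)$. By (\ref{eq-T}), up to $o(n)$ positions the
interval $[1,k(n)]$ consists of $j-2$ blocks and the same fraction $\xi$ of block $j-1$.
Therefore
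\begin{equation}\label{eq-sum}
-\log\PP_p(Q_n(\omega))=\sum_{2\le l<j}T_lg_l+\xi T_jg_j+o(n).
\end{equation}
By (\ref{eq-g}) and Lemma~\ref{lem-reg}, $\Pi\nu(E_\alpha)=1$.

Formula (\ref{eq-sum}) also holds for $\nu$, with $g_l$ replaced by
$\delta_1(\pi_l)+\delta_2(\pi_{l-1})$. Take $\xi=1$ and let $j$ run through the ends of
the concatenated strings. For each fixed $l$ we have $\pi_{j-l}\to q_l$ and
$T_{j-l}/T_j\to t_l$, while $T_{j-l}/T_j\le\theta_+^l$ always. Hence
$-\log\nu(Q_n(\omega))/X_n\to F(\bq)$ along this subsequence. Lemmas~\ref{lem-reg}
and~\ref{lem-mass} finish the proof.
\end{proof}

Strong separation enters only through the next lemma. The intervals $I_i$ are still
allowed to touch.

\begin{lemma}\label{lem-sep}
Assume strong separation. If $z=\Pi\omega\in E_\alpha$, then
$\PP_p(Q_n(\omega))=r_n^{\alpha+o(1)}$.
\end{lemma}

\begin{proof}
Write $Q_n=Q_n(\omega)$. Since $\PP_p(Q_n)\le\mu(B(z,2r_n))$, we need only a lower bound.
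Let $\lft$ and $\rgt$ be the letters with $0\in I_\lft$ and $1\in I_\rgt$, when they exist.

Suppose that $\Pi\omega'\in B(z,\kappa r_n)$. By strong separation, $\omega'$ begins with
$\omega|k(n)$. If $\omega'\notin Q_n$, then its letter sequence $\bi'$ first differs from
$\bi$ at a position $h\in(k(n),n]$. Let $n'\ge h$ be the first index for which
$I_{\bi'|n'}$ has length at most $r_n$. For small $\kappa$, the intervals $I_{\bi|h}$ and
$I_{\bi'|h}$ must touch. If the second is on the right, then
\begin{equation}\label{eq-run}
i_h\ne\rgt,\qquad i_{h+1}=\dots=i_{n+1}=\rgt,\qquad i'_{h+1}=\dots=i'_{n'+1}=\lft,
\end{equation}
since otherwise the horizontal distance between the two points would exceed $\kappa r_n$.
If it is on the left, the mirror statement holds. In particular, $\omega$ and $n$ determine
the side, the position $h$, and the word $\bi'|n'$.

If there is no such $\omega'\notin Q_n$, then $\PP_p(Q_n)\ge\mu(B(z,\kappa r_n))$, as needed.
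Otherwise assume (\ref{eq-run}), by symmetry. Let $m\ge n$ be the largest integer with
$k(m)<h$ and $i_{h+1}=\dots=i_{m+1}=\rgt$. Then $m=O(n)$. For $j\in\{n,m\}$, let $e_j$ be the
shortest prefix of $(\bi'|h)\lft\lft\ldots$ whose interval has length at most $r_j$. Let
$Q'_j$ be the set of sequences which begin with $\omega|k(j)$ and whose letters begin with
$e_j$. Then
\begin{equation}\label{eq-ratio}
\frac{\PP_p(Q'_j)}{\PP_p(Q_j)}\asymp\Bigl(\frac{r_j}{r_h}\Bigr)^\beta,\qquad
\beta=\frac{\log\bar p(\lft)}{\log a_\lft}-\frac{\log\bar p(\rgt)}{\log a_\rgt}.
\end{equation}

We have $\Pi(Q'_m)\subset B(z,3r_m)$. We also have $\Pi^{-1}B(z,\kappa r_{m+1})\subset Q_m$.
Indeed, a sequence violating this inclusion would branch from $\bi$ at a position in
$(k(m+1),m]$. Since $i_{m+1}=\rgt$, statement (\ref{eq-run}) at level $m+1$ would force
this position to be $h$, and $i_{m+2}=\rgt$. This contradicts the maximality of $m$.

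As $z\in E_\alpha$, the two inclusions show that the ratio (\ref{eq-ratio}) is at most
$\exp(o(n))$ for $j=m$. The same bound follows for $j=n$, because
$(r_n/r_h)^\beta\le\max\{1,(r_m/r_h)^\beta\}$. Finally,
$\Pi^{-1}B(z,\kappa r_n)\subset Q_n\cup Q'_n$, so
$\mu(B(z,\kappa r_n))\le\exp(o(n))\,\PP_p(Q_n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-Pup}]
We have $X_{k(n)}\le\theta_+Y_{k(n)}=\theta_+X_n+O(1)$. So there are $n_*$ and $\tau<1$,
independent of $\omega$, such that $X_{k(n)}\le\tau X_n$ for $n>n_*$. In particular,
$n-k(n)\asymp n$. Given $n>n_*$, set $n_0=n$ and $n_{l+1}=k(n_l)$, stopping at the first
$L$ with $n_L\le n_*$. Then $L=O(\log n)$. For $l<L$ put
\begin{equation}\label{eq-W}
W_l=N(\omega|n_l)-N(\omega|n_{l+1}),\qquad q_l(n)=W_l/|W_l|,
\end{equation}
and let
$$
\Phi_n(\omega)=\frac1{X_n}\Bigl(\sum_{0\le l<L}H_1(W_l)+\sum_{1\le l<L}H_2(W_l)\Bigr).
$$
This number depends only on the square $Q_n(\omega)$.

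For squares with $X_n=t+O(1)$, the data $\bar W_0,W_1,\dots,W_{L-1},\omega|n_L$ take
$\exp(O(\log^2t))$ values. Each value corresponds to at most $\exp(X_n\Phi_n)$ squares.
Hence, for $s\ge0$ and any $m$, the projection of
$\{\omega:\Phi_n(\omega)\le s\mbox{ for all }n\ge m\}$ has upper box dimension at most $s$.
By the countable stability of packing dimension, it suffices to prove that
$\limsup_n\Phi_n(\omega)\in F(\cS_\alpha)$ whenever $\Pi\omega\in E_\alpha$.

Fix such an $\omega$. Choose a subsequence which realizes the upper limit and along which
$q_l(n)$ converges to some $q_l$ for every $l$. Subtracting (\ref{eq-mass}) at the levels
$n_l$ and $n_{l+1}$ and using Lemma~\ref{lem-sep}, we obtain the second of the relations
\begin{equation}\label{eq-rel}
\begin{split}
\chi_1(W_l)&=\chi_2(W_{l+1})+O(1),\\
A_1(W_l)+A_2(W_{l+1})&=\alpha\chi_1(W_l)+o(n_l)\qquad(n_l\to\infty).
\end{split}
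\end{equation}
The first follows from the definition of $k(n)$, and it implies that
$\chi_1(W_l)/\chi_1(W_0)\to t_l$. The terms with $l\ge m$ contribute $O(\tau^m)$ to
$\Phi_n$. Thus $\Phi_n\to F(\bq)$ along the subsequence.

It remains to show that $\bq\in\cS_\alpha$. Take $n<n'$ in the subsequence, with $n$ and
$n'/n$ large. Define $n'_l$ and $W'_l$ as above, starting from $n'$, and let $M$ be the
first index with $n'_M\le n$. We now redefine $(n_l)$ so that it passes through $n$ at step
$M$:
$$
n_{M+1}=k(n),\qquad n_M=n,\qquad n_l=\max\{m:\ k(m)\le n_{l+1}\}\quad(0\le l<M).
$$
Define $W_0,\dots,W_M$ by (\ref{eq-W}). Since $k(n_l)=n_{l+1}+O(1)$, the relations
(\ref{eq-rel}) hold for both $W$ and $W'$ when $l<M$. For such $l$, the inequalities
$m\le n_l$ and $k(m)\le n_{l+1}$ are equivalent. By downward induction,
$n'_l\le n_l<n'_{l-1}$ for $1\le l\le M$. Consequently $|W_l|\asymp|W'_l|\asymp n_l$,
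uniformly for $0\le l\le M$.

It follows that the vectors
$$
V_l=(1-l/M)\,W'_l+(l/M)\,W_l,\qquad 0\le l\le M,
$$
have $|V_l|\asymp n_l$ and satisfy both relations (\ref{eq-rel}) with errors
$(o(1)+O(1/M))\,n_l$. Here $o(1)\to0$ as $n\to\infty$, uniformly in $l$ and $n'$. For
$\hat V_l=V_l/|V_l|$ we get
$$
\varphi_1(\hat V_l)+\varphi_2(\hat V_{l+1})=\alpha+o(1)+O(1/M),\qquad 0\le l<M.
$$
Let $n\to\infty$ and $n'/n\to\infty$, so that $M\to\infty$. Both $\hat V_0=q_0(n')$ and
$\hat V_M=q_0(n)$ tend to $q_0$. Hence the periodic repetition of
$\hat V_0,\dots,\hat V_{M-1}$ has defect tending to zero. Also $\hat V_l\to q_l$ for each
fixed $l$. Therefore $\bq\in\cS_\alpha$.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{eq-PBM})}]
Now $\theta$ is constant and $\varphi_1,\varphi_2$ are affine. We must show that
$\cS_\alpha$ consists of the restrictions to $l\ge0$ of the two-sided solutions. Periodic
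sequences extend to $\Z$ with the same defect, so one inclusion follows by compactness.
Conversely, let $(q_l)_{l\in\Z}$ be a solution. The string
$(1-l/M)q_l+(l/M)q_{l-M}$, $0\le l\le M$, starts and ends at $q_0$. It defines an
$M$-periodic sequence with defect $O(1/M)$, and these sequences converge termwise to
$(q_l)_{l\ge0}$.
\end{proof}

\section{Concluding remarks}

1. Here is the example announced in the Introduction. Take two disjoint columns of width
$1/8$. Put one rectangle of height $1/256$ in the first and eight disjoint rectangles of
height $1/16$ in the second, and let $p\equiv1/9$. If $q$ gives weight $t$ to the first
column, then, with logarithms to base 2,
$$
\chi_1=3,\qquad\chi_2=4+4t,\qquad A_1=\log_29-3(1-t),\qquad A_2=3(1-t).
$$
Writing $\alpha_0=\frac13\log_29-\frac14$, we find
$$
\varphi(q)=\alpha_0+\frac{t(2t-1)}{2(1+t)},\qquad
\delta(q)\le\frac{-t\log_2t-(1-t)\log_2(1-t)}3+\frac{3(1-t)}{4(1+t)},
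$$
with equality when $q$ is uniform on the second column. The value $\alpha_0$ is interior to
$\varphi(\Delta)$ and is taken at $t=0$ and $t=1/2$. Larger values are taken only for
$t>1/2$. By Theorem~\ref{th-H},
$$
\dim_HE_{\alpha_0}=\frac34,\qquad\lim_{\alpha\downarrow\alpha_0}\dim_HE_\alpha=\frac7{12}.
$$

2. The method also applies to the carpets of Bara\'nski \cite{Bar}. There the rectangles
are chosen from a grid with column widths $a_i$ and row heights $b_j$, and no inequality
between these numbers is assumed. Define $\varphi(q)$ and $\delta(q)$ by (\ref{eq-def}) if
$\chi_1(q)\le\chi_2(q)$, and with rows and columns exchanged if $\chi_1(q)\ge\chi_2(q)$.
The definitions agree when $\chi_1(q)=\chi_2(q)$.

\begin{theorem}
Theorem~\ref{th-H} holds for Bara\'nski carpets with strong separation.
\end{theorem}

\begin{proof}
For $z=\Pi\omega$, strong separation shows that the cylinder $[\omega|n]$ satisfies
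\begin{equation}\label{eq-cyl}
\Pi^{-1}B\bigl(z,\kappa\exp(-\max\{X_n,Y_n\})\bigr)\subset[\omega|n]\subset
\Pi^{-1}B\bigl(z,2\exp(-\min\{X_n,Y_n\})\bigr).
\end{equation}
This gives Lemma~\ref{lem-Bern} when $\chi_1(q)=\chi_2(q)$. For other $q$ its proof is
unchanged, after exchanging the axes if necessary.

For the upper bound, let $Z_s$ be the union of three sets. The first two are defined as
before, one for each choice of axes, using squares with $k(n)\le n$. The third is the set of
points lying in infinitely many $R_w$ with
$(H_1+H_2)(N(w))\le-s\log\operatorname{diam}R_w$. The count in Lemma~\ref{lem-key}(i)
applies to each of them.

Let $z=\Pi\omega\in E_\alpha\setminus Z_s$. If $\liminf|X_n-Y_n|/n=0$, then
$N(\omega|n)/n$ has a limit point $q$ with $\chi_1(q)=\chi_2(q)$. We have
$\varphi(q)=\alpha$ by (\ref{eq-cyl}), and $\delta(q)\ge s$ because $z\notin Z_s$.
Otherwise $Y_n-X_n$, which has bounded increments, eventually has constant sign, say
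positive. Then $Q_n(\omega)$ is defined for large $n$, and
$\Pi^{-1}B(z,\kappa r_n)\subset[\omega|k(n)]$. So the squares $Q_{n-1}(\omega)$, $n\in\cG$,
form a heavy sequence if $\cG$ is infinite. If $\cG$ is finite, then for large $n$ the
first coordinate of $z$ is a common endpoint of $I_{\bi|n}$ and $I_{\bi|k(n)}$, so the
squares $Q_n(\omega)$ form a heavy sequence. Repeat the proof of Lemma~\ref{lem-key}(ii)
with these squares, adding the linear condition $\chi_1(v)\le\chi_2(v)$ to the definition
of $\cC$. It produces $q$ with $\chi_1(q)\le\chi_2(q)$, $\varphi(q)=\alpha$ and
$\delta(q)\ge s$.
\end{proof}

3. The lower bound in Theorem~\ref{th-P} needs no separation; we do not know whether the
upper bound does. Our argument also relies on a ball involving only two times. In three
dimensions, invariant measures need not approach even the dimension of the attractor
\cite{DS}.

\begin{thebibliography}{99}

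\bibitem{AP} M. Arbeiter and N. Patzschke, Random self-similar multifractals,
{\em Math. Nachr.} {\bf 181} (1996).

\bibitem{Bar} K. Bara\'nski, Hausdorff dimension of the limit sets of some planar
geometric constructions, {\em Adv. Math.} {\bf 210} (2007).

\bibitem{BF} J. Barral and D.-J. Feng, Non-uniqueness of ergodic measures with full
Hausdorff dimensions on a Gatzouras--Lalley carpet, {\em Nonlinearity} {\bf 24} (2011).

\bibitem{BM} J. Barral and M. Mensi, Gibbs measures on self-affine Sierpi\'nski carpets
and their singularity spectrum, {\em Ergodic Theory Dynam. Systems} {\bf 27} (2007).

\bibitem{CM} R. Cawley and R. D. Mauldin, Multifractal decompositions of Moran fractals,
{\em Adv. Math.} {\bf 92} (1992).

\bibitem{DS} T. Das and D. Simmons, The Hausdorff and dynamical dimensions of self-affine
sponges: a dimension gap result, {\em Invent. Math.} {\bf 210} (2017).

\bibitem{Falc} K. Falconer, {\em Techniques in Fractal Geometry}, Wiley, 1997.

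\bibitem{FW} D.-J. Feng and Y. Wang, A class of self-affine sets and self-affine measures,
{\em J. Fourier Anal. Appl.} {\bf 11} (2005).

\bibitem{Fraser} J. M. Fraser, Fractal geometry of Bedford--McMullen carpets,
arXiv:2008.10555.

\bibitem{JR1} T. Jordan and M. Rams, Multifractal analysis for Bedford--McMullen carpets,
{\em Math. Proc. Cambridge Philos. Soc.} {\bf 150} (2011).

\bibitem{JR2} T. Jordan and M. Rams, Packing spectra for Bernoulli measures supported on
Bedford--McMullen carpets, arXiv:1407.6597.

\bibitem{King} J. F. King, The singularity spectrum for general Sierpi\'nski carpets,
{\em Adv. Math.} {\bf 116} (1995).

\bibitem{Kol} I. Kolossv\'ary, The $L^q$ spectrum of self-affine measures on sponges,
{\em J. London Math. Soc.} {\bf 108} (2023).

\bibitem{LG} S. P. Lalley and D. Gatzouras, Hausdorff and box dimensions of certain
self-affine fractals, {\em Indiana Univ. Math. J.} {\bf 41} (1992).

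\bibitem{McM} C. McMullen, The Hausdorff dimension of general Sierpi\'nski carpets,
{\em Nagoya Math. J.} {\bf 96} (1984).

\bibitem{Olsen} L. Olsen, Self-affine multifractal Sierpinski sponges in $\R^d$,
{\em Pacific J. Math.} {\bf 183} (1998).

\bibitem{PS} Y. Peres and B. Solomyak, Dimension spectrum for a nonconventional ergodic
average, {\em Real Anal. Exchange} {\bf 37} (2012).

\bibitem{R1} H. W. J. Reeve, Multifractal analysis for Birkhoff averages on
Lalley--Gatzouras repellers, {\em Fund. Math.} {\bf 212} (2011).

\bibitem{R2} H. W. J. Reeve, The packing spectrum for Birkhoff averages on a self-affine
repeller, {\em Ergodic Theory Dynam. Systems} {\bf 32} (2012).

\end{thebibliography}

\end{document}
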